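\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\vinf{v^\infty}
\def\uinf{u^\infty}
\def\mui{\mu_\infty}
\def\nui{\nu_\infty}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Sharp entropy decay for the field-road diffusion model: optimal rate, critical exchanges and a finite volume scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the field-road diffusion model in a bounded cylinder of $\R^N$, with exchange law $\nu v^\alpha-\mu u^\beta$ ($\alpha,\beta\ge1$) and road diffusivity $D\ge0$. We compute the optimal constant in the entropy-dissipation inequality of Alfaro and Chainais-Hillairet. It remains positive at $D=0$ and yields the optimal large time rate for all $\alpha$ and $\beta$. For the Boltzmann entropy, we determine the best constant up to a factor that depends neither on $D$ nor on the supremum of the data. It has a positive lower bound depending on the data only through their mass, uniformly in $D\ge0$, if and only if $(N-2)\alpha<(N-1)\beta$. This settles a conjecture of Fellner, Latos and Tang. The lower bounds for the Boltzmann entropy also hold for a TPFA finite volume scheme, whatever the mesh size and the time step.
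\end{abstract}

\section{Introduction}

Roads, rivers and cleared corridors often let a species or a pathogen move at a pace very different from the one it has in the surrounding land. Berestycki, Roquejoffre and Rossi \cite{BRR} described this situation by coupling a diffusion in a \emph{field} with a diffusion on a lower dimensional \emph{road}, and found that a fast road can speed up a Fisher-KPP invasion. Without reproduction, the problem in a half-space was solved by Alfaro, Ducasse and Tr\'eton \cite{ADT}. In a bounded habitat the population relaxes to an equilibrium. The present paper is about the exact speed of this relaxation.

\subsection{The continuous model}

Let $N\ge2$, let $\omega\subset\R^{N-1}$ be bounded, open and convex, and let $\Omega=\omega\times(0,L)$. The densities $v(t,x,y)$ in the field and $u(t,x)$ on the road solve
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
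\partial_tv=d\Delta v, & t>0,\ (x,y)\in\Omega,\\[3pt]
-d\,\partial_yv|_{y=0}=\alpha\,\big(\mu u^\beta-\nu v^\alpha|_{y=0}\big), & t>0,\ x\in\omega,\\[3pt]
\partial_tu=D\Delta u+\beta\,\big(\nu v^\alpha|_{y=0}-\mu u^\beta\big), & t>0,\ x\in\omega.
\end{array}\right.
\end{equation}
No-flux conditions are imposed for $v$ on the rest of $\partial\Omega$ and, if $D>0$, for $u$ on $\partial\omega$. We assume $d,\mu,\nu>0$, $D\ge0$ and $\alpha,\beta\ge1$. The initial data $(v_0,u_0)$ are bounded, nonnegative and not both zero.

For $\alpha=\beta=1$ and $D>0$, Alfaro and Chainais-Hillairet \cite{AC} proved that a quadratic entropy decays exponentially, both for \eqref{syst} and for a finite volume scheme. Their rate tends to $0$ with $D$. Their simulations suggest that the true rate does not, and they single out this regime for further study. With Nabet \cite{ACN}, they then treated $\alpha=\beta>1$, $D>0$, at the continuous level, with a rate depending on the initial data.

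Fellner, Latos and Tang \cite{FLT} had earlier considered all $\alpha,\beta\ge1$, the road being the whole boundary of a smooth domain. They bounded the Boltzmann entropy by its dissipation. For $D>0$ their constant depends on $D$ and on the mass, and for $D=0$ it depends on $L^\infty$ bounds. They conjectured that these bounds can be dispensed with for some, but not all, pairs $(\alpha,\beta)$, and gave $\alpha=\beta=1$ as an example. The idea that a species may diffuse indirectly, through its exchanges, was pursued by Einav, Morgan and Tang \cite{EMT}. For a four-species system without boundary coupling, they used Sobolev embeddings to weaken the required a priori bounds.

\subsection{The finite volume scheme}\label{ss:scheme}

\noindent{\bf Meshes.} For the discrete results, $\omega$ is a polytope and we adopt the setting of \cite{AC}. The meshes $\T_\Omega$ and $\T_\omega$ are admissible in the sense of \cite{EGH}: the segment joining the centers of two adjacent cells is orthogonal to their common face. The cells $K^*\in\T_\omega$ are exactly the faces of $\T_\Omega$ that lie on the road. Such a face is written $\sigma=K|K^*$, while interior faces are written $\sigma=K|K'$ and $\sigma^*=K^*|K'^*$. The letter $m$ denotes measures and $x_K$ is the center of $K$. We let $d_\sigma$ be the distance between the centers on both sides of $\sigma$ (between $x_K$ and the road if $\sigma=K|K^*$), and $\tau_\sigma=m_\sigma/d_\sigma$. The same notation is used on the road.

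We fix $\zeta>0$ such that, in both meshes, each center lies at distance at least $\zeta d_\sigma$ from every interior face $\sigma$ of its cell, and such that
\begin{equation}\label{reg}
\zeta\, d_\sigma^{N-1}\le m_\sigma\quad\text{for all }\sigma=K|K^*.
\end{equation}

\noindent{\bf The scheme.} Let $\delta t>0$, and let $v_K^0$, $u^0_{K^*}$ be the cell averages of $v_0$, $u_0$. With $F^n_{K^*}:=\nu(v^n_{K^*})^\alpha-\mu(u^n_{K^*})^\beta$, the implicit two-point flux approximation (TPFA) of \eqref{syst} is
\begin{subequations}\label{scheme}
\begin{align}
&m_K\frac{v_K^n-v_K^{n-1}}{\delta t}+d\sum_{\sigma=K|K'}\tau_\sigma(v_K^n-v_{K'}^n)+d\sum_{\sigma=K|K^*}\tau_\sigma(v_K^n-v_{K^*}^n)=0,\label{sv}\\
&d\,\tau_\sigma(v_K^n-v^n_{K^*})=\alpha\, m_{K^*}F^n_{K^*}\qquad(\sigma=K|K^*),\label{si}\\
&m_{K^*}\frac{u^n_{K^*}-u^{n-1}_{K^*}}{\delta t}+D\sum_{\sigma^*=K^*|K'^*}\tau_{\sigma^*}(u^n_{K^*}-u^n_{K'^*})=\beta\, m_{K^*}F^n_{K^*}.\label{su}
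\end{align}
\end{subequations}
It is analyzed in \cite{AC} for $\alpha=\beta=1$, and used for nonlinear simulations in \cite{ACN}. Mesh-independent decay estimates are also known for finite elements with linear exchanges \cite{EFPT} and, without volume-surface coupling, for finite volumes \cite{Gli,CCHK}.

\subsection{Main results and outline}

The behavior of the model is governed by the sign of
\begin{equation}\label{eta}
\eta:=N-2-\frac{N-1}{\theta},\qquad\text{where }\theta:=\frac\alpha\beta .
\end{equation}
Theorem \ref{th:boltz} gives matching upper and lower bounds for the best constant $\Lambda$ relating the Boltzmann entropy to its dissipation. Among all states of a given mass, and for $0<D\le1/2$, they read
\[
\Lambda\asymp1\quad\text{if }\eta<0,\qquad\qquad \Lambda\asymp\frac{D^{\eta/(2+\eta)}}{|\log D|}\quad\text{if }\eta\ge0 .
\]
At $D=0$ we have $\Lambda>0$ exactly when $\eta<0$. This proves the conjecture of \cite{FLT} and identifies the threshold, also in the geometry of that paper (Remark \ref{rk:FLT}). For $N=2$ all exponents are subcritical. For $N=3$ the dimerization $\alpha=2$, $\beta=1$ is exactly critical.

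Theorem \ref{th:quad} gives the optimal constant $\Lambda_\star$ in the quadratic inequality of \cite{AC}. Theorem \ref{th:decay} shows that $\Lambda_\star$ is the optimal rate at large times for all $\alpha,\beta\ge1$ and $D\ge0$. Theorem \ref{th:dis} extends the lower bounds of Theorem \ref{th:boltz} to the scheme. We make no claim of optimality at the discrete level.

Section \ref{s:cont} deals with \eqref{syst} and Section \ref{s:dis} with \eqref{scheme}. In Section \ref{s:num} we compare $\Lambda_\star$ with published simulations.

\section{Decay rates for the continuous model}\label{s:cont}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $N$, $\Omega$, $d$, $\mu$, $\nu$, $\alpha$, $\beta$ and on the mass $M_0$ defined below. In particular, $C$ never depends on $D$. The notation $X\asymp Y$ means $X\lesssim Y\lesssim X$. The mean of a function over its domain, $\Omega$ or $\omega$, is denoted by $\av{\cdot}$.

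\subsection{Mass, steady states and bounds}

Solutions are bounded weak solutions. Thus $v\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, the same holds for $u$ on $\omega$ if $D>0$, the time derivatives lie in the dual spaces, and
\begin{equation}\label{weak}
\int_\Omega\partial_tv\,\varphi+\int_\omega\partial_tu\,\psi=-d\int_\Omega\nabla v\cdot\nabla\varphi-D\int_\omega\nabla u\cdot\nabla\psi-\int_\omega(\nu v^\alpha-\mu u^\beta)(\alpha\varphi-\beta\psi)
\end{equation}
for all test functions. The choice $(\varphi,\psi)=(\beta,\alpha)$ shows that $M_0:=\beta\int_\Omega v+\alpha\int_\omega u>0$ is conserved. The associated steady state is the unique pair of positive constants such that
\[
\nu(\vinf)^\alpha=\mu(\uinf)^\beta=:\kappa,\qquad \beta m_\Omega\vinf+\alpha m_\omega\uinf=M_0 .
\]
We work with $a:=v/\vinf$ and $b:=u/\uinf$, and denote by $a_*$ the trace of $a$ on the road. The exchange term becomes $\kappa(a_*^\alpha-b^\beta)$, and the mass constraint becomes
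\begin{equation}\label{mass}
p\av a+q\av b=1,\qquad p:=\frac{\beta m_\Omega\vinf}{M_0},\quad q:=\frac{\alpha m_\omega\uinf}{M_0},\quad p+q=1.
\end{equation}

The Cauchy problem has a unique solution (see \cite[Section 2]{FLT} and \cite{ACN}), and for $0\le z_1\le z_2$,
\begin{equation}\label{comp}
z_1\le a^\theta,\,b\le z_2\ \text{ at }t=0\quad\Longrightarrow\quad z_1\le a^\theta,\,b\le z_2\ \text{ for all }t>0.
\end{equation}
We recall why. Outside the range in \eqref{comp}, replace the two powers by increasing, globally Lipschitz extensions. Since $\|\varphi\|^2_{L^2(\omega)}\le\eps\|\nabla\varphi\|^2_{L^2(\Omega)}+C_\eps\|\varphi\|^2_{L^2(\Omega)}$, the exchange is then a Lipschitz perturbation of lower order, and the modified problem is well posed. Next take $\varphi=\beta S(a^\alpha)$ and $\psi=\alpha S(b^\beta)$, where $S$ is Lipschitz, nondecreasing, and vanishes exactly on $[z_1^\beta,z_2^\beta]$. The right-hand side of \eqref{weak} is nonpositive, which gives \eqref{comp}.

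\subsection{Exponential decay of the relative entropies}

Let $\Phi(z):=z\log z-z+1$ and $\Psi(X,Y):=(X-Y)\log(X/Y)\in[0,+\infty]$, with $\Psi(0,0)=0$. We shall often use
\begin{equation}\label{psi}
\Psi(X,Y)\ge4\big(\sqrt X-\sqrt Y\big)^2 .
\end{equation}
The Boltzmann entropy and its dissipation are
\begin{align*}
\H&:=\vinf\int_\Omega\Phi(a)+\uinf\int_\omega\Phi(b),\\
\D&:=4d\vinf\int_\Omega|\nabla\sqrt a|^2+4D\uinf\int_\omega|\nabla\sqrt b|^2+\kappa\int_\omega\Psi(a_*^\alpha,b^\beta).
\end{align*}

\begin{proposition}[Dissipation of the entropy]\label{prop:diss}
Along any solution, $\H$ is absolutely continuous and $\frac{d}{dt}\H=-\D$ almost everywhere.
\end{proposition}

\begin{proof}
Take $\varphi=\frac1\alpha\log(a^\alpha+\eps)$ and $\psi=\frac1\beta\log(b^\beta+\eps)$ in \eqref{weak}, and integrate over $(t_1,t_2)$. As $\eps\downarrow0$, the left-hand side tends to $\H(t_2)-\H(t_1)$. On the right, the three integrands are nonnegative and increase to those of $\D$, so monotone convergence applies.
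\end{proof}

For $B\in[2,+\infty]$, let $\Lambda(D,B)$ be the largest constant such that $\Lambda(D,B)\,\H\le\D$ for all nonnegative pairs $(a,b)$ satisfying \eqref{mass} and $b\le B$, with $\sqrt a\in H^1(\Omega)$ and, if $D>0$, $\sqrt b\in H^1(\omega)$. We set $\phi(D,B):=1$ if $\eta<0$. If $\eta\ge0$, we set
\begin{equation}\label{phi}
\phi(D,B):=\frac{\ell^{\,\eta}}{\log(e/\ell)},\qquad \ell:=\min\Big\{1,\ \max\big(D^{\frac1{2+\eta}},B^{-\frac1{N-1}}\big)\Big\},
\end{equation}
with the convention $\phi=0$ when $\ell=0$.

\begin{theorem}[Sharp relation between entropy and dissipation]\label{th:boltz}
For all $D\ge0$ and $B\in[2,+\infty]$,
\[
\Lambda(D,B)\asymp\phi(D,B).
\]
In particular, $\Lambda(0,+\infty)>0$ if and only if $(N-2)\alpha<(N-1)\beta$.
\end{theorem}

The quadratic parts of $\H$ and $\D$ at the steady state are
\begin{align*}
\H_2&:=\frac{\vinf}2\int_\Omega(a-1)^2+\frac{\uinf}2\int_\omega(b-1)^2,\\
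\D_2&:=d\vinf\int_\Omega|\nabla a|^2+D\uinf\int_\omega|\nabla b|^2+\kappa\int_\omega\big(\alpha(a_*-1)-\beta(b-1)\big)^2 .
\end{align*}
Put $\mui:=\beta^2\kappa/\uinf$ and $\nui:=\alpha^2\kappa/\vinf$. When $\alpha=\beta=1$, we have $(\mui,\nui)=(\mu,\nu)$, and $\H_2$, $\D_2$ are the functionals of \cite{AC}.

Let $\xi_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\omega$. For $z<\pi^2/(4L^2)$, let $\Theta(z):=\sqrt z\tan(L\sqrt z)$, which means $-\sqrt{-z}\tanh(L\sqrt{-z})$ when $z<0$. We define $\lambda_\parallel$ as the unique root of
\begin{equation}\label{par}
d\,\Theta\Big(\frac\lambda d-\xi_1\Big)=\nui\,\frac{D\xi_1-\lambda}{\mui+D\xi_1-\lambda},\qquad\lambda<\min\Big(d\xi_1+\frac{d\pi^2}{4L^2},\ \mui+D\xi_1\Big),
\end{equation}
and $\lambda_\perp:=dk^2$, where $k$ is the unique root of
\begin{equation}\label{perp}
\nui\,k\cot(kL)=dk^2-\mui,\qquad0<k<\pi/L.
\end{equation}

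\begin{theorem}[Optimal quadratic inequality]\label{th:quad}
For every $D\ge0$, the best constant in the inequality $\Lambda\H_2\le\D_2$ under the constraint \eqref{mass} is
\[
\Lambda_\star:=2\min(\lambda_\parallel,\lambda_\perp).
\]
It is attained by a bounded pair. Moreover, $\Lambda_\star$ is nondecreasing in $D$ and positive at $D=0$.
\end{theorem}

\begin{theorem}[Optimal decay of the entropy]\label{th:decay}
Let $(v,u)$ solve \eqref{syst}, and let
\[
B_0:=\max\big(2,\ \|v_0/\vinf\|_\infty^\theta,\ \|u_0/\uinf\|_\infty\big).
\]
\begin{itemize}
\item[(i)] For all $t\ge0$, $\H(t)\le\H(0)e^{-\Lambda(D,B_0)t}$, where $\Lambda(D,B_0)\gtrsim\phi(D,B_0)>0$.
\item[(ii)] If $\alpha=\beta=1$, then $\H_2(t)\le\H_2(0)e^{-\Lambda_\star t}$, with equality for some nonconstant data.
\item[(iii)] For all $\alpha,\beta\ge1$, the function $e^{\Lambda_\star t}\H(t)$ is bounded. For some data of mass $M_0$, it is also bounded away from zero.
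\end{itemize}
\end{theorem}

Point (i) follows from \eqref{comp}, Proposition \ref{prop:diss} and Theorem \ref{th:boltz}. The other statements are proved in the next four subsections.

\subsection{Bounding entropy by dissipation, lower bound in Theorem \ref{th:boltz}}\label{ss:lower}

The proof has two ideas. First, on the part of the road where $b$ is moderate, we compare $b$ with the equilibrium selected by the mean of $a$; this needs no diffusion on the road. Second, large values of $b$ are controlled by the field up to a height $h$, and by the road diffusion above $h$. We then optimize $h$.

Let $\rho:=\frac{N-1}{N-2}$ if $N\ge3$, and $\rho:=\theta+1$ if $N=2$. Then $\rho>1$, and $\eta<0$ if and only if $\rho>\theta$. We write
\[
s:=\av a,\qquad I:=\int_\Omega|\nabla\sqrt a|^2,\qquad J:=\int_\omega|\nabla\sqrt b|^2,\qquad R:=\av{\Psi(a_*^\alpha,b^\beta)},
\]
so that $\D\asymp I+DJ+R$. By \eqref{mass}, $s\le1/p$ and $\av b\le1/q$.

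We recall the Poincar\'e-Sobolev inequality in $BV$ \cite[Chapter 3]{AFP}. If $U\subset\R^k$, $k\ge2$, is bounded, open and convex, and if $w\in BV(U)$ vanishes on at least half of $U$, then
\begin{equation}\label{BV}
\|w\|_{L^{k/(k-1)}(U)}\le C_U\,|\nabla w|(U).
\end{equation}

\begin{lemma}[Two Sobolev type inequalities]\label{lem:sob}
We have
\begin{equation}\label{S1}
\av{|\sqrt a-\sqrt s|^{2\rho}}+\av{|\sqrt{a_*}-\sqrt s|^{2\rho}}\lesssim I^\rho .
\end{equation}
If $N\ge3$, $\sqrt b\in H^1(\omega)$ and $h\ge8/q$, then
\begin{equation}\label{S2}
\av{b\,\one_{b>h}}\lesssim h^{-\frac2{N-1}}J .
\end{equation}
\end{lemma}

\begin{proof}
The space $H^1(\Omega)$ embeds into $L^{2\rho}(\Omega)$ and, by trace, into $L^{2\rho}(\omega)$. With the Poincar\'e-Wirtinger inequality, this gives \eqref{S1} with $\av{\sqrt a}$ in place of $\sqrt s$. To change the constant, use the triangle inequality in $L^2$:
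\begin{equation}\label{tri}
|\sqrt s-z|\le\av{(\sqrt a-z)^2}^{1/2}\quad\text{for all }z\ge0 .
\end{equation}

Next let $f:=(\sqrt b-\frac12\sqrt h)_+$. By Markov's inequality, $\{f>0\}$ occupies a fraction at most $4/(qh)\le1/2$ of $\omega$. H\"older's inequality and \eqref{BV} give
\[
\|f\|_2^2\lesssim h^{-\frac1{N-1}}\|f^2\|_{\frac{N-1}{N-2}}\lesssim h^{-\frac1{N-1}}|\nabla f^2|(\omega)\lesssim h^{-\frac1{N-1}}\|f\|_2\,J^{1/2}.
\]
Since $b\le4f^2$ on $\{b>h\}$, \eqref{S2} follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
The quantities $I$ and $J$ enter the argument only through \eqref{S1} and \eqref{S2}, a fact that we shall use in Section \ref{s:dis}. For $z'>0$ we set $\Phi(z|z'):=z'\Phi(z/z')$, and we let $\Phi(0|0):=0$. We also define
\[
h_0:=\frac8q+4\Big(\frac4p\Big)^{2\theta},\qquad T:=\av{b\log b\;\one_{b>h_0}} .
\]

\medskip\noindent\emph{Step 1: the field.} We recall the classical derivation of the logarithmic Sobolev inequality
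\begin{equation}\label{LSI}
\av{\Phi(a|s)}\lesssim I
\end{equation}
from \eqref{S1}. The case $s=0$ is trivial, and by homogeneity we may assume $s=1$. If $I\le1$, it suffices to note that $\Phi(z)\lesssim|\sqrt z-1|^2+|\sqrt z-1|^{2\rho}$. If $I>1$, Jensen's inequality gives $\av{a\log a}\le\frac1{\rho-1}\log\av{a^\rho}\lesssim\log(1+C\sqrt I)\lesssim I$.

\medskip\noindent\emph{Step 2: reduction to the large values of $b$.} We prove that
\begin{equation}\label{core}
\H\lesssim I+R+T .
\end{equation}
At every point where $b\le h_0$,
\[
\big(b^{\beta/2}-s^{\alpha/2}\big)^2\lesssim\big(\sqrt{a_*}-\sqrt s\big)^2+\Psi(a_*^\alpha,b^\beta).
\]
Indeed, if $a_*\ge4/p$, the left-hand side is bounded and $\sqrt{a_*}-\sqrt s\ge1$. If $a_*<4/p$, we insert $a_*^{\alpha/2}$, and use \eqref{psi} together with the Lipschitz continuity of $z\mapsto z^\alpha$ on bounded sets. Averaging and using \eqref{S1}, we obtain
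\begin{equation}\label{W}
W:=\av{\big(b^{\beta/2}-s^{\alpha/2}\big)^2\one_{b\le h_0}}\lesssim I+R .
\end{equation}

Assume first that $s^\theta\ge1/4$. We have $\H=\frac{M_0}\alpha\big(\theta p\av{\Phi(a)}+q\av{\Phi(b)}\big)$ and $\Phi(z|z')=\Phi(z)-z\log z'+z'-1$. Therefore \eqref{mass} yields the Pythagorean identity
\[
\theta p\av{\Phi(a|s)}+q\av{\Phi(b|s^\theta)}=\frac\alpha{M_0}\H+\theta p\,(s-1-\log s)+q\,(s^\theta-1-\log s^\theta)\ \ge\ \frac\alpha{M_0}\H .
\]
The first term on the left is controlled by \eqref{LSI}. On $\{b\le h_0\}$, since $|z-1|\le|z^\beta-1|$ for $z\ge0$,
\[
\Phi(b|s^\theta)\le\frac{(b-s^\theta)^2}{s^\theta}\lesssim\big(\sqrt b-s^{\theta/2}\big)^2\lesssim\big(b^{\beta/2}-s^{\alpha/2}\big)^2 .
\]
On $\{b>h_0\}$ we have $b>s^\theta$, hence $\Phi(b|s^\theta)\le b\log(4b)\le2b\log b$. Thus $\H\lesssim I+W+T$, and \eqref{core} holds.

Assume now that $s^\theta<1/4$. Then $\av b\ge1$ by \eqref{mass}. On $\{1/2<b\le h_0\}$ we have $b^{\beta/2}-s^{\alpha/2}\ge2^{-\beta/2}-4^{-\beta/2}$. It follows that
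\[
\frac12\le\av{b\,\one_{b>1/2}}\lesssim W+T\lesssim I+R+T .
\]
On the other hand, $\av{\Phi(a)}=\av{\Phi(a|s)}+\Phi(s)$, so that $\H\lesssim1+I+T$. Again \eqref{core} holds.

\medskip\noindent\emph{Step 3: splitting the large values.} Let $\gamma:=\frac12(1+\theta/\rho)$ if $\eta<0$, and $\gamma:=1$ if $\eta\ge0$. In both cases $\frac12<\gamma\le1$. Define
\[
G:=\{b>h_0,\ b^\gamma\le2a_*^\theta\},\qquad G':=\{b>h_0,\ b^\gamma>2a_*^\theta\}.
\]
On $G$ we have $a_*^\theta\ge\frac12h_0^{1/2}\ge(4/p)^\theta$. Hence $a_*\ge4s$ and $\sqrt{a_*}\le2(\sqrt{a_*}-\sqrt s)$, and \eqref{S1} gives
\begin{equation}\label{G}
\av{b^{\gamma\rho/\theta}\,\one_G}\lesssim I^\rho .
\end{equation}
On $G'$ we have $b^\beta-a_*^\alpha\ge b/2$ and $b/a_*^\theta\ge2b^{1-\gamma}$, whence
\begin{equation}\label{Gp}
\av{b\,\big(\log2+(1-\gamma)\log b\big)\one_{G'}}\le2R .
\end{equation}

\medskip\noindent\emph{Step 4: the case $\eta<0$.} Here $\gamma<1$, so \eqref{Gp} gives $\av{b\log b\;\one_{G'}}\lesssim R$. Moreover $\eps:=\gamma\rho/\theta-1$ is positive. For any $X\ge1$ we have $\log b\le\log X+\eps^{-1}(b/X)^\eps$. From \eqref{G} and $\av b\le1/q$, we get
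\[
\av{b\log b\;\one_G}\lesssim\log X+X^{-\eps}I^\rho .
\]
With $X=\max(1,I^{\rho/\eps})$, the right-hand side is $\lesssim I$. So $T\lesssim I+R$, and \eqref{core} gives $\H\lesssim I+R\lesssim\D$.

\medskip\noindent\emph{Step 5: the case $\eta\ge0$.} Now $N\ge3$ and $\rho\le\theta$, and we may assume $\ell>0$. Let $h:=h_0\,\ell^{-(N-1)}$ and $Z:=\av{b\,\one_{G\cap\{b\le h\}}}$. By \eqref{G}, $Z\lesssim h^{1-\rho/\theta}I^\rho$. Since also $Z\le1/q$, and since $\frac1\rho-\frac1\theta=\frac\eta{N-1}$,
\[
Z=Z^{1-1/\rho}Z^{1/\rho}\lesssim h^{\frac1\rho-\frac1\theta}I\lesssim\ell^{-\eta}I .
\]
Together with \eqref{Gp}, this gives
\[
\av{b\log b\;\one_{h_0<b\le h}}\lesssim\log(e/\ell)\,\big(\ell^{-\eta}I+R\big).
\]
If $\ell=B^{-1/(N-1)}$, then $b\le B\le h$ and nothing is left to estimate. Otherwise $D\ge\ell^{2+\eta}$, and \eqref{S2} yields
\[
\av{b\log b\;\one_{b>h}}=\log h\,\av{b\,\one_{b>h}}+\int_h^\infty\av{b\,\one_{b>z}}\frac{dz}z\lesssim\log(e/\ell)\,\ell^2J\le\log(e/\ell)\,\ell^{-\eta}DJ .
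\]
In both cases \eqref{core} gives $\H\lesssim\ell^{-\eta}\log(e/\ell)\,(I+DJ+R)$, as required.
\end{proof}

\subsection{Concentration on the road, upper bound in Theorem \ref{th:boltz}}

\begin{proof}[Proof of the upper bound]
The constant pair $b=\frac12$, $a=(1-\frac q2)/p$ shows that $\Lambda(D,B)\lesssim1$. It remains to treat the case where $\eta\ge0$, so that $\theta>1$, and $\ell$ is small.

Fix $x_0\in\omega$ and a smooth radial function $\chi:\R^N\to[0,1]$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For small $r>0$, let $\chi_r(x,y):=\chi\big((x-x_0,y)/r\big)$ and
\begin{equation}\label{bump}
a:=\Big(z+\eps\,r^{-\frac{N-1}{2\theta}}\chi_r\Big)^2,\qquad b:=a_*^\theta .
\end{equation}
For $z=0$ we have $\av a\lesssim\eps^2r^{2+\eta}$ and $\av b\lesssim\eps^{2\theta}$. We fix $\eps\in(0,\frac12]$, independently of $r$, so that both means are less than $1$. For $z=1$ both exceed $1$. Hence \eqref{mass} holds for some $z\in(0,1)$.

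For $r$ small enough, $a^\theta\le r^{-(N-1)}$ and $b\le r^{-(N-1)}$. Moreover
\[
R=0,\qquad I\lesssim r^{-\frac{N-1}\theta}r^{N-2}=r^\eta,\qquad J\lesssim r^{-(N-1)}r^{N-3}=r^{-2}.
\]
On $\{|x-x_0|<r/2\}$ we have $b\ge\eps^{2\theta}r^{-(N-1)}$, so $\H\gtrsim\log(1/r)$. Consequently, for all small $r\ge B^{-1/(N-1)}$,
\[
\Lambda(D,B)\lesssim\frac{r^\eta+Dr^{-2}}{\log(1/r)} .
\]
If $\ell>0$, we take $r=\ell$ and use $D\le\ell^{2+\eta}$. If $\ell=0$, we let $r\to0$.
\end{proof}

\begin{remark}[The road as the whole boundary]\label{rk:FLT}
In \cite{FLT}, $\Omega$ is a smooth bounded domain and $\omega=\partial\Omega$. There \eqref{S1} holds for the same reasons. If $\partial\Omega$ is connected, it satisfies \eqref{BV}, hence \eqref{S2}; this is needed only when $D>0$ and $\eta\ge0$. The functions \eqref{bump}, centered at a boundary point, obey the same estimates. So Theorem \ref{th:boltz} holds in that setting too.
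\end{remark}

\begin{remark}[Slow solutions]
Let $D=0$ and $\eta>0$. Then no estimate $\H(t)\le Ce^{-ct}\H(0)$, $c>0$, can hold for all data of mass $M_0$. Indeed, start from \eqref{bump}, so that $\H(0)\lesssim\log(1/r)$. By \eqref{comp}, $a\le r^{-(N-1)/\theta}$ at all times. Testing \eqref{weak} with $(\beta\chi_r,\alpha\chi_r)$, and noting that $\partial_y\chi_r=0$ on the road, we find
\[
\Big|\frac d{dt}\big(p\av{a\chi_r}+q\av{b\chi_r}\big)\Big|\lesssim\int_\Omega a\,|\Delta\chi_r|\lesssim r^\eta,\qquad\av{a\chi_r}\lesssim r^{2+\eta}.
\]
Thus $\av{b\chi_r}\gtrsim1$ up to a time of order $r^{-\eta}$. Over this time, Jensen's inequality gives $\H(t)\gtrsim\log(1/r)\gtrsim\H(0)$. This mechanism is familiar from fast diffusion equations \cite{BF}. In fact, the critical ratio $\beta/\alpha=\frac{N-2}{N-1}$ is the critical exponent of $\partial_tu+(-\Delta)^{1/2}u^m=0$ in $\R^{N-1}$, see \cite{PQRV}.
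\end{remark}

\subsection{The spectral gap, proof of Theorem \ref{th:quad}}\label{ss:gap}

We separate variables, as is customary for dispersion relations in field-road models \cite{BRR,Tel}.

\begin{proof}[Proof of Theorem \ref{th:quad}]
Let $f:=\alpha(a-1)$ and $g:=\beta(b-1)$. Then $\H_2=\frac{\vinf}{2\alpha^2}\|(f,g)\|^2$ and $\D_2=\frac{\vinf}{\alpha^2}Q(f,g)$, where
\begin{align*}
\|(f,g)\|^2&:=\int_\Omega f^2+\frac{\nui}{\mui}\int_\omega g^2,\\
Q(f,g)&:=d\int_\Omega|\nabla f|^2+\frac{\nui}{\mui}D\int_\omega|\nabla g|^2+\nui\int_\omega(f-g)^2 .
\end{align*}
The constraint \eqref{mass} says that $(f,g)$ is orthogonal to $(1,1)$ for this Hilbert norm.

Let $(e_j)_{j\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $\omega$, with eigenvalues $0=\xi_0<\xi_1\le\cdots$. Write $f=\sum f_j(y)e_j(x)$ and $g=\sum g_je_j(x)$. The norm splits accordingly, and $Q(f,g)=\sum Q_{\xi_j}(f_j,g_j)$, where
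\[
Q_\xi(w,c):=d\int_0^L(w'^2+\xi w^2)+\frac{\nui}{\mui}D\xi c^2+\nui(w(0)-c)^2,\qquad(w,c)\in H^1(0,L)\times\R .
\]
Each $Q_\xi$ has discrete spectrum, $Q_\xi$ is nondecreasing in $\xi$, and the constraint bears only on $j=0$. Hence the minimum of $Q/\|\cdot\|^2$ is the smaller of two numbers: the first eigenvalue of $Q_{\xi_1}$, and the first positive eigenvalue of $Q_0$. It is attained by a bounded pair, because the $e_j$ are bounded.

The eigenvalue problem for $Q_\xi$ reads
\[
-dw''+d\xi w=\lambda w,\qquad w'(L)=0,\qquad dw'(0)=\nui(w(0)-c),\qquad(\mui+D\xi-\lambda)c=\mui w(0).
\]
If $w\equiv0$ then $c=0$. So, up to a factor, $w(y)=\cos\big(\sqrt{\lambda/d-\xi}\,(L-y)\big)$.

Take $\xi=\xi_1$ and $\lambda$ in the half-line of \eqref{par}. Then $w(0)>0$ and $w'(0)=\Theta(\lambda/d-\xi_1)\,w(0)$. Eliminating $c$, we see that $\lambda$ is an eigenvalue exactly when \eqref{par} holds. The left side of \eqref{par} increases from $-\infty$, and the right side decreases from $\nui$. At the endpoint of the half-line, the first tends to $+\infty$ or the second to $-\infty$. So there is exactly one root $\lambda_\parallel$, and it is the first eigenvalue. At $\lambda=0$ the left side is negative and the right side is nonnegative, so $\lambda_\parallel>0$ for all $D\ge0$. The right side increases with $D$, and therefore so does $\lambda_\parallel$.

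Take now $\xi=0$ and $\lambda=dk^2>0$. Eliminating $c$ gives $\nui k\cos(kL)+(\mui-dk^2)\sin(kL)=0$. On $(0,\pi/L)$ this is \eqref{perp}. There the left side of \eqref{perp} decreases from $\nui/L$ to $-\infty$, while the right side increases from $-\mui$. So the root is unique, and the first positive eigenvalue is $\lambda_\perp$, which does not depend on $D$.
\end{proof}

\subsection{The rate at large times, proof of Theorem \ref{th:decay}}

Let $(f_\star,g_\star)$ be a normalized bounded minimizer from subsection \ref{ss:gap}. It is an eigenvector of $Q$, with eigenvalue $\lambda:=\Lambda_\star/2$.

\begin{proof}[Proof of (ii)]
Testing \eqref{weak} with $(a-1,b-1)$ gives $\frac d{dt}\H_2=-\D_2$, and Theorem \ref{th:quad} applies. Equality holds for the solution $(a,b)=(1,1)+\eps e^{-\lambda t}(f_\star,g_\star)$, which is positive for small $\eps$.
\end{proof}

\begin{proof}[Proof of (iii)]
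In this proof the positive constants $C$ and $c$ may depend on $D$ and $B_0$.

\medskip\noindent\emph{Step 1: uniform convergence.} Let $E:=a_*^\alpha-b^\beta$. Since $a$ and $b$ are bounded, $|E|^{N+2}\le C\Psi(a_*^\alpha,b^\beta)$ and $(a-1)^2\le C\Phi(a)$. By (i) and Proposition \ref{prop:diss}, for $t\ge1$,
\[
\|a(t-1)-1\|_{L^2(\Omega)}+\|E\|_{L^{N+2}((t-1,t)\times\omega)}\le Ce^{-ct}.
\]
Let $k(t,y)$ be the Neumann heat kernel of $d\partial_{yy}$ on $(0,L)$, with pole at $0$. Duhamel's formula, written with the Neumann semigroups of $\Omega$ and $\omega$, is
\[
a(t)-1=e^{d\Delta}\big(a(t-1)-1\big)-\frac{\alpha\kappa}{\vinf}\int_0^1k(t',y)\,e^{dt'\Delta_x}E(t-t')\,dt' .
\]
The operator $e^{d\Delta}$ maps $L^2$ to $L^\infty$. For $t'\le1$, we have $0\le k(t',y)\le Ct'^{-1/2}$, and $e^{dt'\Delta_x}$ maps $L^{N+2}$ to $L^\infty$ with norm at most $Ct'^{-\frac{N-1}{2(N+2)}}$. As $\frac12+\frac{N-1}{2(N+2)}<\frac{N+1}{N+2}$, H\"older's inequality in time gives $\|a(t)-1\|_\infty\le Ce^{-ct}$. Next,
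\[
\partial_tb-D\Delta b+\frac{\beta\kappa}{\uinf}\,\frac{b^\beta-1}{b-1}\,(b-1)=\frac{\beta\kappa}{\uinf}(a_*^\alpha-1),\qquad\text{with }\frac{b^\beta-1}{b-1}\ge1 .
\]
The maximum principle, which reduces to an ODE comparison when $D=0$, gives $\|b(t)-1\|_\infty\le Ce^{-ct}$.

\medskip\noindent\emph{Step 2: linearization.} Suppose that $\|a-1\|_\infty+\|b-1\|_\infty\le\eps$, with $\eps$ small. On the road, both $E$ and $\log(a_*^\alpha/b^\beta)$ equal $f-g+O(f^2+g^2)$, so that $\Psi(a_*^\alpha,b^\beta)=(f-g)^2+O(\eps(f^2+g^2))$. The trace inequality and Theorem \ref{th:quad} give
\begin{equation}\label{tr}
\int_\omega(f^2+g^2)\le C(\H_2+\D_2)\le C\D_2 .
\end{equation}
Since $\H=(1+O(\eps))\H_2$ and $4|\nabla\sqrt a|^2=|\nabla a|^2/a$, and likewise for $b$, we conclude that
\begin{equation}\label{lin}
\D\ge(1-C\eps)\D_2\qquad\text{and}\qquad\D\ge(1-C\eps)\Lambda_\star\H .
\end{equation}
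By Step 1 this applies at large times with $\eps=Ce^{-ct}$, which is integrable. Hence $e^{\Lambda_\star t}\H(t)$ is bounded.

\medskip\noindent\emph{Step 3: optimality.} Start from $(f,g)=\eps(f_\star,g_\star)$, with $\eps$ small. These data have mass $M_0$. By \eqref{comp}, $(a,b)$ stays within $C\eps$ of $(1,1)$. So \eqref{lin} gives $\H(t)\le C\eps^2e^{-3\lambda t/2}$, and
\[
\int_0^\infty e^{\lambda t}\D\,dt=\H(0)+\lambda\int_0^\infty e^{\lambda t}\H\,dt\le C\eps^2 .
\]
Let $P(t)$ be the scalar product of $(f,g)$ with $(f_\star,g_\star)$. Testing \eqref{weak} with $\big(\frac\alpha{\vinf}f_\star,\frac{\alpha^2}{\beta\vinf}g_\star\big)$ gives
\[
P'+\lambda P=-\nui\int_\omega\big(E-(f-g)\big)(f_\star-g_\star).
\]
By \eqref{tr} and \eqref{lin}, the right-hand side is at most $C\D$ in absolute value. Therefore $e^{\lambda t}P(t)\ge\eps-C\eps^2>0$, and $\H(t)\ge cP(t)^2\ge c\,\eps^2e^{-\Lambda_\star t}$.
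\end{proof}

\section{Decay rates for the TPFA scheme}\label{s:dis}

In this section the constants hidden in $\lesssim$ may also depend on $\zeta$. They depend neither on the mesh size nor on $\delta t$. As before, $a=v/\vinf$ and $b=u/\uinf$. These are piecewise constant functions, and $a_*$ is the function equal to $a_{K^*}$ on $K^*$.

\subsection{Well-posedness and first properties}

Define
\begin{align*}
[v,\varphi]_\Omega&:=\sum_{\sigma=K|K'}\tau_\sigma(v_K-v_{K'})(\varphi_K-\varphi_{K'})+\sum_{\sigma=K|K^*}\tau_\sigma(v_K-v_{K^*})(\varphi_K-\varphi_{K^*}),\\
[u,\psi]_\omega&:=\sum_{\sigma^*=K^*|K'^*}\tau_{\sigma^*}(u_{K^*}-u_{K'^*})(\psi_{K^*}-\psi_{K'^*}).
\end{align*}
Summation by parts turns \eqref{scheme} into
\begin{equation}\label{weakd}
\int_\Omega\frac{v^n-v^{n-1}}{\delta t}\varphi+\int_\omega\frac{u^n-u^{n-1}}{\delta t}\psi=-d[v^n,\varphi]_\Omega-D[u^n,\psi]_\omega-\sum_{K^*}m_{K^*}F^n_{K^*}(\alpha\varphi_{K^*}-\beta\psi_{K^*}).
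\end{equation}

\begin{lemma}[Existence, uniqueness and bounds]\label{lem:ex}
The scheme has a unique nonnegative solution. It satisfies \eqref{mass} and $(a^n)^\theta,\,b^n\le B_0$, and it is positive for $n\ge1$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Extend the powers to odd functions, and replace $F^n$ by $zF^n$ with $z\in[0,1]$. Given a solution, consider the largest of the numbers $(a^n_K)^\alpha$, $(a^n_{K^*})^\alpha$, $(b^n_{K^*})^\beta$.
\begin{itemize}
\item If it is $(a^n_{K^*})^\alpha$, then $F^n_{K^*}\ge0$, and by \eqref{si} it is also $(a^n_K)^\alpha$ for the adjacent cell.
\item If it is $(a^n_K)^\alpha$, then \eqref{sv} gives $a_K^n\le a_K^{n-1}$.
\item If it is $(b^n_{K^*})^\beta$, then $F^n_{K^*}\le0$, and \eqref{su} gives $b^n_{K^*}\le b^{n-1}_{K^*}$.
\end{itemize}
So this number is at most $B_0^\beta$. Symmetrically, the smallest one is nonnegative. For $z=0$ the system is linear and invertible, so the Brouwer degree provides a solution for $z=1$.

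If $(\tilde v,\tilde u)$ is another solution, test the difference of the two identities \eqref{weakd} with $\varphi=\beta\,{\rm sgn}(v^n-\tilde v^n)$ and $\psi=\alpha\,{\rm sgn}(u^n-\tilde u^n)$. The right-hand side is nonpositive, so the values $v^n_K$ and $u^n_{K^*}$ are unique. Then \eqref{si} determines $v^n_{K^*}$. The choice $(\varphi,\psi)=(\beta,\alpha)$ gives \eqref{mass}.

Finally, if $u^n_{K^*}=0$, then \eqref{su} forces $v^n_{K^*}=0$. If $v^n_{K^*}=0$, then \eqref{si} forces $v_K^n=0$. If some $v_K^n$ vanishes, then by \eqref{sv} and connectedness all values of $v^n$ vanish, and by \eqref{si} so does $u^n$. This contradicts $M_0>0$.
\end{proof}

\subsection{Exponential decay of the discrete entropy}

Let $\H^n$ be the entropy $\H$ of $(a^n,b^n)$. For $n\ge1$, let
\[
\D^n:=d\,[v^n,\log a^n]_\Omega+D\,[u^n,\log b^n]_\omega+\kappa\int_\omega\Psi\big((a_*^n)^\alpha,(b^n)^\beta\big).
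\]
The convexity of $\Phi$ and \eqref{weakd}, tested with $(\log a^n,\log b^n)$, give
\begin{equation}\label{dissd}
\H^n-\H^{n-1}\le-\delta t\,\D^n .
\end{equation}

\begin{theorem}[Uniform decay of the discrete entropy]\label{th:dis}
Let $\alpha,\beta\ge1$ and $D\ge0$. There is $\Lambda\gtrsim\phi(D,B_0)$ such that, for all $n\ge1$,
\[
\Lambda\H^n\le\D^n\qquad\text{and}\qquad\H^n\le(1+\Lambda\,\delta t)^{-n}\,\H^0 .
\]
In particular, if $(N-2)\alpha<(N-1)\beta$, the rate is independent of $D$ and depends on the initial data only through $M_0$.
\end{theorem}

\subsection{Discrete Sobolev inequalities, proof of Theorem \ref{th:dis}}

We pass through $BV$, following Bessemoulin-Chatard, Chainais-Hillairet and Filbet \cite{BCF}. The additional point is the control of the unknowns $a_{K^*}$ at the critical trace exponent.

\begin{proof}[Proof of Theorem \ref{th:dis}]
We drop the index $n$, and set $I:=[\sqrt a,\sqrt a]_\Omega$ and $J:=[\sqrt b,\sqrt b]_\omega$. By \eqref{psi}, $\D^n\gtrsim I+DJ+R$. In view of subsection \ref{ss:lower}, Lemma \ref{lem:ex} and \eqref{dissd}, it suffices to prove \eqref{S1} and \eqref{S2} for these $I$ and $J$.

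For $f\ge0$ piecewise constant on $\T_\Omega$, let $|f|_1^2:=\sum_{\sigma=K|K'}\tau_\sigma(f_K-f_{K'})^2$. For each cell $K$, the sum of $m_\sigma d_\sigma$ over its interior faces is at most $Nm_K/\zeta$. So, for $\gamma>1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{chain}
|\nabla f^\gamma|(\Omega)\le\gamma\sum_{\sigma=K|K'}m_\sigma\big(f_K^{\gamma-1}+f_{K'}^{\gamma-1}\big)|f_K-f_{K'}|\le\gamma\sqrt{2N/\zeta}\;\|f^{\gamma-1}\|_2\,|f|_1 .
\end{equation}
The same holds on $\omega$. With $\gamma=2$, this replaces the chain rule in the proof of \eqref{S2}, which is otherwise unchanged.

We turn to \eqref{S1}. Let $z$ be a median of $\sqrt a$ on $\Omega$, and let $f$ be either of the functions $(\sqrt a-z)_\pm$. Then $f$ vanishes on at least half of $\Omega$, and $|f|_1^2\le I$. Put $k:=4\rho-2\ge2\rho$ and $\gamma:=k(N-1)/N>1$. Since $k(N-2)\le2N$, we have $2(\gamma-1)\le k$. Hence \eqref{BV} and \eqref{chain} yield $\|f\|_k^\gamma\lesssim\|f\|_k^{\gamma-1}I^{1/2}$, that is,
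\[
\|f\|_k\lesssim I^{1/2}.
\]
Integrating along vertical lines, and using \eqref{chain} with exponent $2\rho$, we get
\[
\sum_{\sigma=K|K^*}m_\sigma f_K^{2\rho}\le\frac1L\int_\Omega f^{2\rho}+|\nabla f^{2\rho}|(\Omega)\lesssim\|f\|_k^{2\rho}+\|f\|_k^{2\rho-1}I^{1/2}\lesssim I^\rho .
\]
It remains to pass from $a_K$ to $a_{K^*}$. For $\sigma=K|K^*$, condition \eqref{reg} implies $m_\sigma\tau_\sigma^{-\rho}\lesssim1$. Indeed, this quantity equals $(d_\sigma^{N-1}/m_\sigma)^{1/(N-2)}$ if $N\ge3$, and is at most $m_\omega\zeta^{-\rho}$ if $N=2$. Therefore
\[
\sum_{\sigma=K|K^*}m_\sigma\big|\sqrt{a_{K^*}}-\sqrt{a_K}\big|^{2\rho}\lesssim\sum_{\sigma=K|K^*}\Big(\tau_\sigma\big|\sqrt{a_{K^*}}-\sqrt{a_K}\big|^2\Big)^\rho\le I^\rho .
\]
The last three displays give \eqref{S1} with $z$ in place of $\sqrt s$, and \eqref{tri} completes the proof.
\end{proof}

\begin{remark}[Linear exchanges on arbitrary admissible meshes]
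If $\alpha=\beta=1$, the quadratic entropy has a rate independent of both $D$ and $\zeta$. Let $X:=[a,a]_\Omega$ and $Y:=\int_\omega(a_*-b)^2$, so that the discrete dissipation of \cite{AC} is at least $\vinf(dX+\nu Y)$. On any admissible mesh, one has
\[
\int_\Omega(a-\av a)^2\le C_PX,\qquad\int_\Omega\big(a(x,y)-a_*(x)\big)^2\le L^2X,
\]
with $C_P$ depending only on $\Omega$, see \cite[Lemma 10.2]{EGH} and \cite[subsection 3.3]{AC}. Hence $\int_\omega(b-\av a)^2\le2Y+4(C_P+L^2)X/L$. By \eqref{mass}, $2\H_2/\vinf$ is the minimum over $z\in\R$ of $\int_\Omega(a-z)^2+\frac\nu\mu\int_\omega(b-z)^2$. Taking $z=\av a$, we see that the discrete inequality of \cite{AC} holds, for every $D\ge0$, with the constant
\[
\min\Big(\mu,\ \frac{2d\mu L}{\mu LC_P+4\nu(C_P+L^2)}\Big).
\]
\end{remark}

\section{Comparison with numerical experiments}\label{s:num}

The simulations of \cite{AC} use $\omega=(-40,40)$, $L=20$, $\mu=1$, $\nu=5$ and $\alpha=\beta=1$. When $d=D$, the root of \eqref{par} is $\lambda_\parallel=d\xi_1$. For $d=D=1$, \eqref{perp} gives $k>\pi/40$, so that
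\[
\Lambda_\star=2(\pi/80)^2\approx3.08\cdot10^{-3}.
\]
The explicit rate of \cite{AC} is about $9.0\cdot10^{-5}$ for these values.

The initial data in these simulations are even in $x$. In this class, the proof of Theorem \ref{th:quad} applies with $\xi_1$ replaced by $(\pi/40)^2$. For $d=1$, the optimal rate is then $1.234\cdot10^{-2}$ when $D=1$ and $9.51\cdot10^{-3}$ when $D=0$. The computed values in \cite{AC} are $1.23\cdot10^{-2}$ and, as $D\to0$, $9.50\cdot10^{-3}$. As $D\to\infty$ with $d=1$, and as $d\to\infty$ with $D=1$, our formula gives $2.44\cdot10^{-2}$ and $2.01$. These lie somewhat below the reported $2.51\cdot10^{-2}$ and $2.36$, as is possible for a worst-case rate.

Finally, the rates computed in \cite{ACN} with $d=D$ appear to depend neither on $(\alpha,\beta)$ nor on the data. This agrees with Theorem \ref{th:decay}\,(iii), since $\lambda_\parallel=d\xi_1$ does not involve the exchange law.

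\end{document}
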